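\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}

\title{Random hives, interlacing and concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Two-level systems of interlaced particles are used to prove that random hives concentrate, whatever spectra are prescribed on two of their sides. Macroscopic deviations have probability at most $2e^{-cn^2}$, uniformly in the spectra, and the variance is smaller than the trivial bound by a power of $n$. This answers a question of Narayanan, Sheffield and Tao.
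\end{abstract}

\section{Introduction}

A {\em hive} of size $n$ is a real function $h$ on $\{(i,j):0\le j\le i\le n\}$ that satisfies, for $1\le j\le i<n$,
\begin{equation}\label{hive}
\begin{aligned}
h(i+1,j)-h(i+1,j-1)&\ge h(i,j)-h(i,j-1),\\
h(i,j-1)-h(i-1,j-1)&\ge h(i+1,j)-h(i,j),\\
h(i,j)-h(i,j-1)&\ge h(i+1,j+1)-h(i+1,j).
\end{aligned}
\end{equation}
Its sides are the decreasing sequences $\lambda,\mu,\nu$ given by
\[
h(i,0)=\sum_{r\le i}\lambda_r,\qquad h(n,j)=\sum_{r\le n}\lambda_r+\sum_{r\le j}\mu_r,\qquad h(i,i)=\sum_{r\le i}\nu_r .
\]
Knutson and Tao \cite{kt} showed that such a hive exists exactly when $\lambda$, $\mu$ and $\nu$ are the spectra of Hermitian matrices $A$, $B$ and $A+B$. Fix strictly decreasing $\lambda$ and $\mu$, and choose $h$ with density proportional to $\Delta(\nu)=\prod_{i<j}(\nu_i-\nu_j)$. We call this the {\em random hive} with sides $\lambda,\mu$. Its third side is distributed as the spectrum of $A+B$ for independent, unitarily invariant $A$ and $B$. If
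\[
L=\max(\lambda_1-\lambda_n,\ \mu_1-\mu_n),
\]
then the natural scale for $h$ is $nL$.

Narayanan and Sheffield \cite{ns} established large deviations at speed $n^2$ for random hives with suitably regular sides. This does not give a limit shape, since the rate function might have several minimizers. Narayanan, Sheffield and Tao \cite{nst} proved that the variance of $h(i,j)$ is $o(n^2L^2)$ when $\lambda$ and $\mu$ are themselves random, being the spectra of two GUE matrices. They asked whether concentration holds for general boundary conditions, and whether the limit shape is unique. The later work of Narayanan, \cite{n1} and \cite{n2}, concerns the limit for GUE boundary data. To our knowledge the question of concentration for general spectra has remained open.

In this paper we answer it with no assumption on the spectra. For each $\delta>0$ there is a $c>0$ such that, for all $n$, $\lambda$ and $\mu$,
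\begin{equation}\label{main}
\Prob\Bigl(\max_{i,j}|h(i,j)-\E h(i,j)|>\delta nL\Bigr)\le 2e^{-cn^2};
\end{equation}
see Proposition \ref{concentration}. The speed $n^2$ is optimal. It implies that a rate function such as that of \cite{ns} has a single minimizer, to which the hives converge. By a separate argument, see Proposition \ref{variance}, we also have
\begin{equation}\label{mainvar}
\Var h(i,j)\le CL^2n^{3/2}\log n .
\end{equation}
Here and below $n\ge2$, and $C$ denotes an absolute constant whose value may change. We do not identify the limit shape, and we do not treat hives with all three sides prescribed.

The method uses a kernel that appears in Warren \cite{warren}. He studies a pair of interlaced levels, one evolving autonomously and the other confined by it. The conditional law of the smaller level given the larger is an explicit kernel on a box, and stacking such pairs yields the uniform law on Gelfand--Tsetlin patterns. A random hive is a function of two patterns, and it depends on them through the gaps between adjacent levels. We therefore work with one pair of levels at a time, the upper level supplying the walls. Since a particle can reach both of its walls, a monotone rearrangement that costs little entropy can shorten its gaps only slightly. This gives \eqref{main}. Driving the lower level by independent noise gives \eqref{mainvar}.

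\section{Hives built from two interlaced arrays}

Adding a constant to $\lambda$ or to $\mu$ changes $h$ by a deterministic linear function, and the model is invariant under scaling. So from now on we assume that
\[
\lambda_n=\mu_n=0,\qquad L=n .
\]
For $x\in\R^{k+1}$ and $y\in\R^k$ write $y\prec x$ if $x_1\ge y_1\ge x_2\ge\dots\ge y_k\ge x_{k+1}$. Let $\K(\lambda)$ be the polytope of patterns $x^1\prec x^2\prec\dots\prec x^n=\lambda$. Its volume is $\Delta(\lambda)/\prod_{j<n}j!$. Under the uniform law the rows $x^n,x^{n-1},\dots,x^1$ form a Markov chain with transition densities
\begin{equation}\label{kernel}
\Lambda^k(x,y)=k!\,\frac{\Delta(y)}{\Delta(x)}\,\one(y\prec x),
\end{equation}
see Sections 3 and 4 of \cite{warren}.

The same law is obtained by taking $x^k$ to be the spectrum of the $k\times k$ corner of $U\,\mathrm{diag}(\lambda)\,U^*$, with $U$ a Haar unitary \cite{baryshnikov}. By the Hoffman--Wielandt inequality, $U\mapsto x^k$ is $2n$-Lipschitz from the Hilbert--Schmidt norm to the Euclidean norm. We recall, see \cite{meckes}, that a $B$-Lipschitz real function $f$ of $U$ satisfies
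\begin{equation}\label{haar}
\E e^{\theta(f-\E f)}\le e^{C\theta^2B^2/n}\quad(\theta\in\R),\qquad \Var f\le CB^2/n .
\end{equation}

For a pattern $x$ and $1\le r,k\le n$ put
\[
m_x(r,k)=x^k_r-x^{k-1}_r\ge0,
\]
with the convention that $x^k_r=0$ for $k<r$. Given $x\in\K(\lambda)$ and $\tilde x\in\K(\mu)$, let $M_j$ be the $(n+j)\times n$ matrix with rows
\[
m_x(n,\cdot),\ \dots,\ m_x(1,\cdot),\quad m_{\tilde x}(1,n+1-\cdot),\ \dots,\ m_{\tilde x}(j,n+1-\cdot),
\]
in this order. A chain is a set of cells that is totally ordered in the product order. Define $H(i,j)$ to be the largest sum of the entries of $M_j$ over a union of $i$ chains.

The next proposition is a form of the Littlewood--Richardson rule. It plays the part that the octahedron recurrence and Speyer's formula play in \cite{nst}.

\begin{proposition}\label{lpp}
If $X=(x,\tilde x)$ is uniform on $\K(\lambda)\times\K(\mu)$, then $H$ is a random hive with sides $\lambda,\mu$.
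\end{proposition}

\begin{proof}
Suppose first that all data are integers. The first $n$ rows of $M_n$ encode the row word of the tableau $P$ whose pattern is $x$. Let $B$ be the matrix formed by the last $n$ rows. The interlacing inequalities for $\tilde x$ say that
\[
\sum_{l\ge k}B(j+1,l)\le\sum_{l>k}B(j,l)\qquad\text{for all } j,k .
\]
That is, the word of the transpose of $B$ is a Yamanouchi word, and its content is $\mu$. By the symmetry of the RSK correspondence, $\tilde x\mapsto B$ is therefore a bijection onto the matrices whose recording tableau has shape $\mu$ and $j$th row filled with $j$'s.

Row-insert the word of $B$ into $P$, labelling each new box by the row of $B$ that produced it. By Sections 5.1 and 5.2 of \cite{fulton}, this is a bijection from pairs $(P,B)$ to pairs $(V,S)$. Here $V$ is a tableau of some shape $\nu$ with entries at most $n$, and $S$ is a Littlewood--Richardson tableau of shape $\nu/\lambda$ and content $\mu$.

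By Greene's theorem, $H(i,j)$ is the number of boxes in the first $i$ rows after $j$ rows of $B$ have been inserted. In these coordinates the conditions defining $S$ are exactly \eqref{hive}. So the integer points of $\K(\lambda)\times\K(\mu)$ correspond bijectively to the integer points of the polytope
\begin{equation}\label{augmented}
\{(h,z):\ h\text{ is a hive with sides }\lambda,\mu\text{ and some }\nu,\ z\in\K(\nu)\},
\end{equation}
with $h=H$. The first coordinate of a uniform point of \eqref{augmented} is a random hive. Dilating and letting the mesh tend to zero proves the proposition for rational $\lambda,\mu$, and the general case follows by continuity.
\end{proof}

We call $s=(r,k)$, for $1\le r\le k<n$, a {\em site}. The particle $x^k_r$ lies in the interval $I_s=(x^{k+1}_{r+1},x^{k+1}_r)$ and divides it into two gaps,
\[
a_s=x^{k+1}_r-x^k_r,\qquad b_s=x^k_r-x^{k+1}_{r+1}.
\]
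For an array $d=(d^k_r)$ on the sites, extended by zero to all pairs of integers, put
\[
\|d\|_a=\sum_{r,k}|d^{k+1}_r-d^k_r|,\qquad \|d\|_b=\sum_{r,k}|d^k_r-d^{k+1}_{r+1}| .
\]
The following lemma, proved in Section \ref{lemmas}, allows us to measure a change of pattern by either kind of gap, and to use different kinds in different places.

\begin{lemma}\label{stability}
Let $x$ and $x'$ be patterns with the same top row, and suppose that $x'-x=d+e$, where $e^k_1=0$ for all $k$. Replacing $x$ by $x'$, in either of the two arguments of $H$, changes each $H(i,j)$ by at most $\|d\|_a+\|e\|_b$.
\end{lemma}

\section{A coupling of interlaced rows}

In this section $s$ ranges over the sites of both patterns, so there are fewer than $n^2$ of them. Primes denote quantities computed from $X'$.

\begin{proposition}\label{coupling}
Let $X$ be uniform on $\K(\lambda)\times\K(\mu)$, and let $A$ be a subset of probability at least $e^{-\epsilon n^2}$. There is a coupling of $X$ with a uniform point $X'$ of $A$ such that, for all deterministic $\chi_s\in[0,1]$ and all $K\ge1$,
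\begin{multline}\label{shorten}
\E\sum_s\chi_s\bigl\{(a_s-a_s')_++(b_s-b_s')_+\bigr\}\\
\le\E\sum_s\chi_s|I_s|\one(|I_s|>K)+\Bigl(\frac8K+4Ke^{2K^2}\sqrt\epsilon\Bigr)n^2 .
\end{multline}
Moreover $D=\sum_s|X'_s-X_s|$ satisfies
\begin{equation}\label{positions}
\E D\le C\bigl(\sqrt\epsilon+n^{-1/2}\bigr)n^3 .
\end{equation}
\end{proposition}

\begin{proof}
Order the coordinates by taking one pattern and then the other, and within a pattern by taking the rows from $n-1$ down to $1$. Let $X'=T(X)$, where $T$ is the Knothe map for this order. Thus $T_s$ depends only on $X_s$ and the earlier coordinates, and as a function of $X_s$ it is the increasing rearrangement between the two conditional laws. Let $\tau_s$ be its derivative in that variable. This is a ratio of conditional densities, and so $\prod_s\tau_s=\Prob(A)$ almost everywhere.

The map $(\mathrm{id}+T)/2$ is triangular, is strictly increasing in each diagonal variable, and sends the convex set $\K(\lambda)\times\K(\mu)$ into itself. Changing variables one coordinate at a time gives $\E\prod_s\frac12(1+\tau_s)\le1$. By Jensen's inequality,
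\[
\E\sum_s\log\frac{1+\tau_s}{2\sqrt{\tau_s}}\le\frac{\epsilon n^2}2 .
\]
Each summand is at least $\frac18(1-\tau_s)_+^2$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{contract}
\E\sum_s(1-\tau_s)_+\le2\sqrt\epsilon\,n^2 .
\end{equation}

Fix a site $s=(r,k)$ and the earlier coordinates, which determine both $I_s$ and $I_s'$. By \eqref{kernel} the conditional density $q_s$ of $X_s$ is positive on the whole of $I_s$. So $T_s$ is an increasing map from $I_s$ into the closure of $I'_s$. It follows that $a_s'$ and $b_s'$ are at least the integrals of $\tau_s$ over the two parts into which $X_s$ divides $I_s$. Writing $|\cdot|$ for Lebesgue measure, we obtain for any $\eta>0$,
\begin{equation}\label{walls}
\begin{aligned}
(a_s-a_s')_++(b_s-b_s')_+&\le\int_{I_s}(1-\tau_s(u))_+\,du\\
&\le\frac1\eta\int_{I_s}(1-\tau_s(u))_+\,q_s(u)\,du+|\{u\in I_s:q_s(u)<\eta\}| .
\end{aligned}
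\end{equation}
We take $2\eta=K^{-1}e^{-2K^2}$. When $|I_s|>K$ we simply bound the left side by $|I_s|$. The first term on the right is handled by \eqref{contract}.

For the second term suppose that $|I_s|\le K$. Let $y$ be the row containing $X_s$, and let $q^*_s$ be the conditional density of $X_s$ when the rest of $y$ is given as well. Then $q_s(u)$ is the conditional mean of $q_s^*(u)$. So if $q_s(u)<\eta$, then $q^*_s(u)<2\eta$ with conditional probability at least $1/2$.

By \eqref{kernel}, $q_s^*$ is proportional to $p(u)=\prod_{l\ne r}|u-y_l|$. This function is log-concave on $I_s$, whence
\[
q_s^*(u)\ge K^{-1}\exp\bigl(-K|p'(u)/p(u)|\bigr).
\]
Thus $q_s^*(u)<2\eta$ forces $|p'(u)/p(u)|>2K$, and so forces
\[
\Bigl|\sum_{l=1}^k\frac1{u-y_l}\Bigr|>K\qquad\text{or}\qquad\min_l|u-y_l|<\frac1K .
\]
The first condition defines a set of measure exactly $2k/K$, by Boole's identity \cite{loomis}. The second defines a set of measure at most $2k/K$. The intervals $I_s$ belonging to one row are disjoint. Hence the second terms in \eqref{walls}, summed over the sites of that row with $|I_s|\le K$, have mean at most $8k/K$. Summing over the rows of both patterns proves \eqref{shorten}.

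Finally let $\Phi=\sum_s|X_s-\E X_s|$, so that $\E D\le\E\Phi+\E[\Phi\mid A]$. By \eqref{haar} we have $\Var X_s\le Cn$, and hence $\E\Phi\le Cn^{5/2}$. The part of $\Phi$ coming from each pattern is a $2n^{5/2}$-Lipschitz function of the corresponding unitary matrix. So \eqref{haar} and Jensen's inequality give, for all $\theta>0$,
\[
\E[\Phi\mid A]-\E\Phi\le\frac{\epsilon n^2+C\theta^2n^4}{\theta}.
\]
Optimizing over $\theta$ proves \eqref{positions}.
\end{proof}

The derivation of \eqref{contract} is the familiar argument of Knothe \cite{knothe}, and the passage from couplings to concentration goes back to Marton \cite{marton}. Interlacing enters at \eqref{walls}, where it turns information on the diagonal of the Jacobian into information on the gaps.

\section{Concentration and the limit shape}

The first term on the right of \eqref{shorten} need not be small. A hole in $\lambda$, for instance, persists through many rows. However, such long spacings occur only along a few lines on which $r$ or $k-r$ is constant.

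Call $\phi:\R\to[0,1]$ a {\em $\delta$-cutoff} if it is smooth, has compact support, equals $1$ near the origin, and has integral at most $\delta$. Given two cutoffs, define a partition of unity by
\[
\chi_1(r,k)=\phi_1\Bigl(\frac rn\Bigr),\qquad\chi_2=(1-\chi_1)\,\phi_2\Bigl(\frac{k-r}n\Bigr),\qquad\chi_0=1-\chi_1-\chi_2 .
\]

\begin{lemma}\label{spacings}
Suppose that, along a sequence of values of $n$, the vectors $\lambda=\lambda(n)$ have entries in $[0,n]$ and the empirical measures of $\lambda/n$ converge weakly. For every $\delta>0$ there are $\delta$-cutoffs $\phi_1,\phi_2$ such that a uniform point of $\K(\lambda)$ satisfies
\[
\lim_{K\to\infty}\limsup_{n}\ \frac1{n^2}\,\E\sum_s\chi_0(s)|I_s|\one(|I_s|>K)\le\delta .
\]
\end{lemma}

This lemma is also proved in Section \ref{lemmas}. We can now give the main result.

\begin{proposition}\label{concentration}
For each $\delta>0$ there is a $c>0$ such that \eqref{main} holds for all $n$ and all strictly decreasing $\lambda,\mu\in\R^n$.
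\end{proposition}

\begin{proof}
Suppose not. There are only $O(n^2)$ pairs $(i,j)$, and any bounded range of $n$ is dealt with by decreasing $c$. So there exist $\delta_0>0$ and a sequence $n\to\infty$, with associated $\lambda$, $\mu$, $(i,j)$ and signs, for which the events
\[
A=\bigl\{\pm\bigl(H(i,j)-\E H(i,j)\bigr)>\delta_0n^2\bigr\}
\]
have probability at least $e^{-\epsilon_nn^2}$, where $\epsilon_n\to0$. In the coupling of Proposition \ref{coupling} we then have
\begin{equation}\label{contra}
\E|H'(i,j)-H(i,j)|\ge\delta_0n^2,\qquad \E D=o(n^3).
\end{equation}

Pass to a subsequence along which the empirical measures of $\lambda/n$ and $\mu/n$ converge. Fix $\delta>0$, and choose cutoffs for each of the two patterns by Lemma \ref{spacings}. Constants implicit in $O(\cdot)$ below depend only on these cutoffs. Note that each $\chi_l$ changes by $O(1/n)$ between neighbouring sites.

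Consider one of the patterns, put $d=x'-x$, and let $n$ be large. Then $\chi_2$ and $\chi_0$ vanish for $r\le1$, and $\chi_0$ vanishes for $|k-r|\le1$. By Lemma \ref{stability}, the change that this pattern causes in $H(i,j)$ is at most
\[
\|\chi_1d\|_a+\|\chi_2d\|_b+\|\chi_0d\|_a .
\]
Along a line on which $r$ is constant, $x^k_r$ is monotone in $k$ and lies in $[0,n]$. The same holds for $x'$. Hence
\[
\|\chi_1d\|_a\le2n\sum_r\phi_1(r/n)\le4\delta n^2 .
\]
The patterns are also monotone along lines on which $k-r$ is constant, so
\[
\|\chi_2d\|_b\le\sum_s\chi_2(s)(b_s+b_s')+O(D/n)\le4\delta n^2+O(D/n).
\]
For the last term we use the identity $|t|=2(-t)_++t$ to obtain
\begin{align*}
\|\chi_0d\|_a&\le\sum_s\chi_0(s)\bigl\{|a_s'-a_s|+|b_s'-b_s|\bigr\}+O(D/n)\\
&=2\sum_s\chi_0(s)\bigl\{(a_s-a_s')_++(b_s-b_s')_+\bigr\}+\sum_s\chi_0(s)\bigl(|I_s'|-|I_s|\bigr)+O(D/n).
\end{align*}
Since $|I'_s|-|I_s|=d^{k+1}_r-d^{k+1}_{r+1}$, summation by parts in $r$ shows that the second sum is $O(D/n)$.

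Now add the contributions of the two patterns, take expectations, and apply \eqref{shorten} with $\chi_s=\chi_0(s)$. Letting $n\to\infty$ and then $K\to\infty$, we deduce from Lemma \ref{spacings} that
\[
\limsup_n n^{-2}\,\E|H'(i,j)-H(i,j)|\le20\delta .
\]
For $\delta<\delta_0/20$ this contradicts \eqref{contra}.
\end{proof}

The speed $n^2$ cannot be improved. Shrinking the polytope \eqref{augmented} by a factor $\rho$ about any of its points multiplies the volume by $\rho^{n(n-1)}$. So $h$ lies within $2\rho nL$ of any given hive with sides $\lambda,\mu$ with probability at least $\rho^{n^2}$.

Given a sequence of boundary conditions, normalized as above, let $\bar h_n$ be the piecewise linear function on the unit triangle with $\bar h_n(i/n,j/n)=h(i,j)/n^2$.

\begin{proposition}\label{shape}
Suppose that the $\bar h_n$ satisfy a large deviation principle at speed $n^2$ in the uniform norm. Then the rate function vanishes at exactly one point $f$, and $\bar h_n\to f$ in probability.
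\end{proposition}

\begin{proof}
The $\bar h_n$ are uniformly Lipschitz and vanish at the origin, so they lie in a fixed compact set. Hence the rate function has a zero $f$. For every $\delta>0$, the event $\|\bar h_n-f\|_\infty<\delta$ has probability $e^{-o(n^2)}$. By \eqref{main} it must intersect the event $\|\bar h_n-\E\bar h_n\|_\infty\le\delta$ once $n$ is large. Thus $\E\bar h_n\to f$. This determines $f$, and a second application of \eqref{main} gives the convergence.
\end{proof}

In particular, random hives have a deterministic limit shape for all the boundary conditions covered by the large deviation principle of \cite{ns}.

\section{A bound on the variance}

The preceding argument uses compactness and gives no rate. To obtain one we realize the kernel \eqref{kernel} with independent noise. If $w_1,\dots,w_{k+1}$ are independent standard exponential variables, then the zeros $y_1>\dots>y_k$ of
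\[
g(z)=\sum_{i=1}^{k+1}\frac{w_i}{z-x_i}
\]
have density $\Lambda^k(x,\cdot)$. This is the construction of Dixon and Anderson, see Chapter 4 of \cite{forrester}.

Put $W=\sum_iw_i$ and $\sigma_r=\sum_iw_i/(y_r-x_i)^2$. Implicit differentiation gives
\[
\frac{\partial y_r}{\partial w_i}=\frac1{\sigma_r(y_r-x_i)},\qquad
\frac{\partial y_r}{\partial x_i}=P_{ri}:=\frac{w_i}{\sigma_r(y_r-x_i)^2},\qquad\sum_iP_{ri}=1 .
\]
We also have, when the $x_i$ lie in $[0,n]$,
\begin{equation}\label{identities}
\sum_i\frac{w_i}{(y_r-x_i)(y_l-x_i)}=0\quad(r\ne l),\qquad\sum_r\frac1{\sigma_r}\le\frac{n^2}W .
\end{equation}
The first relation follows from $g(y_r)=g(y_l)=0$. For the second, $1/g$ has residue $-1/\sigma_r$ at $y_r$. Expanding $1/g$ at infinity shows that $W\sum_r1/\sigma_r$ is the variance of the probability measure $W^{-1}\sum_iw_i\delta_{x_i}$.

\begin{lemma}\label{twolevel}
Let $x$ and $y$ be rows $k+1$ and $k$ of a uniform point of $\K(\lambda)$, and let $c_0,\dots,c_k\in[-1,1]$. Then
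\[
\Var\Bigl(c_0y_k+\sum_{r=1}^kc_r(x_r-y_r)\Bigr)\le C\Bigl(n^{3/2}+\frac{n^2\log n}k\Bigr).
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of $r$ with $\E(x_r-y_r)>\sqrt n$. The gaps sum to at most $n$, so $J$ has at most $\sqrt n$ elements. The terms with $r\in J$, together with $c_0y_k$, form a $Cn^{5/4}$-Lipschitz function of $U$. By \eqref{haar} their variance is at most $Cn^{3/2}$.

It remains to treat $S=\sum_{r\notin J}c_r(x_r-y_r)$. Each gap is non-negative and has a log-concave law, so its second moment is at most twice its squared mean. Consequently
\begin{equation}\label{short}
\sum_{r\notin J}\E(x_r-y_r)^2\le2n^{3/2}.
\end{equation}

For independent exponential variables we have the Poincar\'e inequality $\Var f\le\E\sum_iw_i(\partial f/\partial w_i)^2$. Together with \eqref{identities} it gives
\[
\E\Var(S\mid x)\le\E\sum_{r\notin J}\frac{c_r^2}{\sigma_r}\le n^2\,\E\frac1W=\frac{n^2}k .
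\]

Next let $\psi(x)=\E[S\mid x]$. We may suppose that $k+1<n$, since otherwise $x$ is deterministic. The density of $x$ is proportional to $\Delta(x)$ times the volume available to the rows above $x$. That volume is log-concave in $x$, by the Brunn--Minkowski inequality. The Hessian of $-\log\Delta$ is the quadratic form
\[
Q_x(v)=\sum_{r<i}\frac{(v_r-v_i)^2}{(x_r-x_i)^2}.
\]
The Brascamp--Lieb inequality \cite{bl} therefore gives
\[
\Var\psi\le\E\sup_{v:\,Q_x(v)>0}\frac{(\partial_v\psi)^2}{Q_x(v)} .
\]
The degeneracy of $Q_x$ along constant vectors is harmless, because $\psi$ is translation invariant: add a small multiple of $|x|^2$ to the potential and pass to the limit.

With $w$ held fixed, $\partial_vS=\sum_{r\notin J}\sum_ic_rP_{ri}(v_r-v_i)$. By the Cauchy--Schwarz inequality,
\begin{align*}
(\partial_vS)^2&\le2Q_x(v)\sum_{r\notin J}\sum_iP_{ri}^2(x_r-x_i)^2\\
&\le4Q_x(v)\sum_{r\notin J}\Bigl\{(x_r-y_r)^2+\sum_iP_{ri}^2(y_r-x_i)^2\Bigr\}.
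\end{align*}
The inner sum is at most $\max_iw_i/\sigma_r$, and $\E[\max_iw_i/W]\le C(\log n)/k$. Averaging over $w$, and using \eqref{identities} and \eqref{short}, we find that $\Var\psi\le C(n^{3/2}+n^2(\log n)/k)$.
\end{proof}

\begin{proposition}\label{variance}
The bound \eqref{mainvar} holds for all $(i,j)$ and all strictly decreasing $\lambda,\mu\in\R^n$.
\end{proposition}

\begin{proof}
Klartag \cite{klartag} proved that a log-concave vector $X$ in $\R^N$, $N\ge2$, satisfies
\[
\Var f(X)\le C\log N\;\E\bigl\langle\Cov(X)\nabla f(X),\nabla f(X)\bigr\rangle
\]
for every Lipschitz $f$. By Proposition \ref{lpp}, $h(i,j)$ is distributed as a maximum of finitely many affine functions $\ell(X)$, each a sum of distinct entries of $M_j$. The gradient of the maximum is almost everywhere that of one such $\ell$. Hence
\[
\Var h(i,j)\le C\log n\,\max_\ell\Var\ell(X).
\]
Up to a constant, $\ell$ is a sum of statistics of the kind treated in Lemma \ref{twolevel}, one for each pattern and each $k<n$. Adding their standard deviations gives
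\[
\sqrt{\Var\ell(X)}\le C\bigl(n^{7/4}+n^{3/2}\sqrt{\log n}\bigr)\le Cn^{7/4}.
\]
This is \eqref{mainvar} with $L=n$.
\end{proof}

The use of Klartag's theorem to pass from linear statistics to their maximum is an idea of \cite{nst}. There the linear statistics are controlled by decorrelation estimates for GUE eigenvalue gaps. Lemma \ref{twolevel} replaces those estimates.

\section{Proofs of two lemmas}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{stability}]
Add $n$ columns of zeros on each side of $M_j$. As the entries are non-negative, $H(i,j)$ is the largest weight of $i$ disjoint down-right lattice paths joining the first $i$ cells of the top row to the last $i$ cells of the bottom row. This is the usual path form of Greene's theorem, see \cite{ny}. It is enough to bound the change in weight of any one such family. That change is a linear function of $x'-x$, and the part due to $d$ is plainly at most $\|d\|_a$ in absolute value.

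Consider the part due to $e$, first when $x$ is the first argument of $H$. A path runs along the row $m_x(r,\cdot)$ from column $p_{r+1}$ to column $p_r$, for $r=n,n-1,\dots,1$, where $p_{n+1}\le0$. Its weight changes by
\[
\sum_{r=1}^n\bigl(e^{p_r}_r-e^{p_{r+1}-1}_r\bigr)
=e_1^{p_1}-\sum_{r=1}^{n-1}\bigl(e_r^{p_{r+1}-1}-e_{r+1}^{p_{r+1}}\bigr)-e_n^{p_{n+1}-1}.
\]
The first and last terms on the right vanish. Each remaining term is one of the differences in $\|e\|_b$. Disjoint paths change rows at different cells, so no difference is used twice.

When $x$ is the second argument, read each path backwards and reverse the order of the columns. The same calculation then applies, with $j$ rows in place of $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spacings}]
Let $\alpha$ be the limiting measure on $[0,1]$, and let $G(z)=\int\alpha(dx)/(z-x)$. Suppose that $k/n\to t\in(0,1)$. We use two known results.
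\begin{description}
\item[Free compression,] see \cite{nicaspeicher} and \cite{bb}. The empirical measure of $x^k/n$ converges in probability to a probability measure $\alpha_t$. Its Cauchy transform $G_t$ satisfies, on the upper half-plane,
\begin{equation}\label{subordination}
tG_t(z)=G(\omega),\qquad\text{where}\qquad\omega=z+\frac{1-t}{tG_t(z)} .
\end{equation}
\item[Local statistics,] see Theorem 1.6 of \cite{metcalfe}. Suppose that $\alpha$ is not a point mass, that $u\in(0,1)$, and that $wG(w+u)=1-t$ has a non-real solution $w$. Then the correlation functions of the point process $x^k-nu$ converge locally uniformly to those of a sine process of positive intensity.
\end{description}
Call $(u,t)$ {\em liquid} if the second result applies. Let $E_K(u,k)$ be the event that $nu$ lies in a spacing of $x^k$ longer than $K$. On this event one of the two windows of length $K/2$ adjacent to $nu$ is empty. For the sine process, the number of points in a window has variance at most its mean. So at a liquid point Chebyshev's inequality gives
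\begin{equation}\label{liquid}
\lim_{K\to\infty}\limsup_n\Prob\bigl(E_K(u,k)\bigr)=0 .
\end{equation}

We next locate the other points. Put $F(a)=\alpha((a,\infty))$ and $R(u,t)=t\,\alpha_t((u,\infty))$, and let
\[
Z=\Bigl\{a\in\R:\int\frac{\alpha(dx)}{(a-x)^2}<\infty\Bigr\}.
\]
The derivative of $F$ vanishes on $Z$, so $F(Z)$ is contained in a Borel set $N$ of Lebesgue measure zero. We claim that, for each $t$ and almost every $u\in(0,1)$,
\begin{equation}\label{trichotomy}
(u,t)\text{ is liquid},\qquad\text{or}\qquad R(u,t)\in N,\qquad\text{or}\qquad t-R(u,t)\in1-N .
\end{equation}

For almost every $u$, both $G_t(z)$ and $\omega$ have finite limits as $z\to u$ vertically, and $u$ is not an atom of $\alpha_t$. Call the second limit $a$. By \eqref{subordination} we have $a\ne u$. If $a$ is not real, then $\alpha$ is not a point mass and $w=a-u$ shows that $(u,t)$ is liquid.

Suppose that $a$ is real. Taking imaginary parts in $\omega-z=(1-t)/G(\omega)$ gives
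\[
\int\frac{\alpha(dx)}{|\omega-x|^2}=\frac{-\im G(\omega)}{\im\omega}\le\frac{|G(\omega)|^2}{1-t}.
\]
The right side stays bounded, so $a\in Z$ by Fatou's lemma. Furthermore, by \eqref{subordination}, the two functions
\[
t\int\log(z-x)\,\alpha_t(dx)\qquad\text{and}\qquad\int\log(\omega-x)\,\alpha(dx)-(1-t)\log(\omega-z)
\]
have the same derivative in $z$. Their imaginary parts both tend to $t\pi/2$ as $z\to i\infty$, and are therefore equal. Letting $z\to u$ we obtain
\[
R(u,t)=F(a)-(1-t)\one(a<u),
\]
which proves \eqref{trichotomy}.

The images of Lebesgue measure on $(0,1)^2$ under $R$ and under $t-R$ are finite Borel measures. By inner regularity there are compact sets $N_1\subset N$ and $N_2\subset1-N$ such that the set
\[
\Omega=\{(u,t):\ R\in N\setminus N_1\ \text{ or }\ t-R\in(1-N)\setminus N_2\}
\]
has area at most $\delta$. Being compact and null, $N_1$ and $N_2$ admit $\delta$-cutoffs $\phi_1$ and $\phi_2$ which equal $1$ on them.

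Let $k=\lceil tn\rceil$, and let $r$ be the number of entries of $x^k$ exceeding $nu$. Then
\[
\frac1{n^2}\,\E\sum_s\chi_0(s)|I_s|\one(|I_s|>K)=\int_0^1\!\!\int_0^1\E\bigl[\chi_0(r,k-1)\one_{E_K(u,k)}\bigr]\,du\,dt .
\]
For almost every $(u,t)$ we have $r/n\to R(u,t)$ in probability, and so $\chi_0(r,k-1)$ tends in probability to $(1-\phi_1(R))(1-\phi_2(t-R))$. By \eqref{trichotomy}, this limit is zero at almost every point outside $\Omega$ that is not liquid. At liquid points we have \eqref{liquid}. The integrand is at most $1$, so Fatou's lemma and dominated convergence bound the double limit by the area of $\Omega$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{baryshnikov} Yu. Baryshnikov, GUEs and queues. {\em Probab. Theory Related Fields} 119 (2001).
\bibitem{bb} S. T. Belinschi and H. Bercovici, Atoms and regularity for measures in a partially defined free convolution semigroup. {\em Math. Z.} 248 (2004).
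\bibitem{bl} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. {\em J. Funct. Anal.} 22 (1976).
\bibitem{forrester} P. J. Forrester, {\em Log-Gases and Random Matrices}. Princeton University Press, 2010.
\bibitem{fulton} W. Fulton, {\em Young Tableaux}. Cambridge University Press, 1997.
\bibitem{klartag} B. Klartag, Logarithmic bounds for isoperimetry and slices of convex sets. {\em Ars Inveniendi Analytica} (2023).
\bibitem{knothe} H. Knothe, Contributions to the theory of convex bodies. {\em Michigan Math. J.} 4 (1957).
\bibitem{kt} A. Knutson and T. Tao, Honeycombs and sums of Hermitian matrices. {\em Notices Amer. Math. Soc.} 48 (2001).
\bibitem{loomis} L. H. Loomis, A note on the Hilbert transform. {\em Bull. Amer. Math. Soc.} 52 (1946).
\bibitem{marton} K. Marton, A simple proof of the blowing-up lemma. {\em IEEE Trans. Inform. Theory} 32 (1986).
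\bibitem{meckes} E. Meckes, {\em The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem{metcalfe} A. Metcalfe, Universality properties of Gelfand--Tsetlin patterns. {\em Probab. Theory Related Fields} 155 (2013).
\bibitem{n1} H. Narayanan, On the limit of random hives with GUE boundary conditions. Preprint, 2025.
\bibitem{n2} H. Narayanan, Limit of the octahedron recurrence with GUE boundary data. arXiv:2610.09121.
\bibitem{ns} H. Narayanan and S. Sheffield, Large deviations for random hives and the spectrum of the sum of two random matrices. {\em Ann. Probab.} 52 (2024).
\bibitem{nst} H. Narayanan, S. Sheffield and T. Tao, Sums of GUE matrices and concentration of hives from correlation decay of eigengaps. {\em Probab. Theory Related Fields} 190 (2024).
\bibitem{nicaspeicher} A. Nica and R. Speicher, {\em Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.
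\bibitem{ny} M. Noumi and Y. Yamada, Tropical Robinson--Schensted--Knuth correspondence and birational Weyl group actions. {\em Adv. Stud. Pure Math.} 40 (2004).
\bibitem{warren} J. Warren, Dyson's Brownian motions, intertwining and interlacing. {\em Electron. J. Probab.} 12 (2007).
\end{thebibliography}

\end{document}
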